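# A constant-term proof of the elliptic beta integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Spiridonov's elliptic beta integral without a theta function addition formula, a telescoping certificate, a density argument or a residue computation. The key point is that a linear functional on a space of dimension at most two annihilates two functions, which must then be proportional. The values of one function are the integrals, and the values of the other give the product formula. The method also evaluates the type I integral for the root system $C_n$.

## 1. Introduction

Fix $0<|p|,|q|<1$ and put

$$
(x;p)_\infty=\prod_{j\ge0}(1-xp^j),\qquad 
\theta_p(x)=(x;p)_\infty(p/x;p)_\infty,\qquad 
\Gamma(x)=\prod_{j,k\ge0}\frac{1-p^{j+1}q^{k+1}/x}{1-p^jq^kx}.
$$

A sign $\pm$ inside a function denotes a product, so $\Gamma(tz^{\pm})=\Gamma(tz)\Gamma(t/z)$. For $t\in(\mathbb C^*)^6$ let

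$$
\Delta(z;t)=\frac{\prod_{j=1}^6\Gamma(t_jz^{\pm})}{\Gamma(z^{\pm2})},\qquad 
P(t)=\prod_{i<j}\Gamma(t_it_j).
$$

Call a closed contour, or more generally a cycle, in $\mathbb C^*$ *admissible* for $t$ if it has winding number $1$ about the points $t_jp^aq^b$ ($a,b\ge0$) and winding number $0$ about their reciprocals. If all $|t_j|<1$, the unit circle $\mathbb T$ is admissible.

**Theorem 1** (Spiridonov [S1]). *If $t_1\cdots t_6=pq$ and $C$ is admissible for $t$, then*

$$
\frac1{2\pi i}\int_C\Delta(z;t)\,\frac{dz}{z}=\frac{2\,P(t)}{(p;p)_\infty(q;q)_\infty}.
$$

This is the main theorem of the thesis [S3, §3.3]. It is written there in terms of $t_1,\dots,t_5$ and $A=t_1\cdots t_5=pq/t_6$. The reflection formula in (2) below converts one form into the other.

### Earlier proofs

The first proof [S1] uses Bailey's ${}_2\psi_2$ sum and continuation from a discrete set of parameters. Rains [R1] proved multivariate extensions using determinants on dense sets of parameters, and also using difference operators. The three simplest proofs I know are the following. Each derives a $q$-difference equation in the parameters, deduces that the ratio of the two sides is constant, and then computes the constant.

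* **Spiridonov** [S2], which is also the proof in the thesis. The difference equation comes from an explicit Wilf–Zeilberger certificate, verified by comparing poles and residues of elliptic functions. Constancy comes from a density argument with both $p$- and $q$-shifts on a deformed contour, or from an expansion in $p$. The constant comes from the residues of poles that pinch the contour as $t_1t_2\to1$, following [DS1].
* **Rains and Spiridonov** [RS]. The difference equation comes from an elliptic partial fraction expansion and an integral that vanishes by antisymmetry. They then use both $p$- and $q$-shifts, and the same limit.
* **Ito and Noumi** [IN], in rank one. The difference equation comes from an expansion in interpolation theta functions. They use only $q$-shifts, but assume $|p|<|q|^{25/4}$ and remove this restriction afterwards. The constant again comes from pinching residues.

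The recent lens-space generalization [CGS] still uses the certificate, a density argument and pinching.

### What is new

The theorem, the difference equation and the three-step outline are known. The contribution here is to remove the technical part of each step.

1. The difference equation is obtained with no identity between theta functions beyond the defining symmetry (1). There is no certificate to guess, no expansion to compute and no cancellation of poles to check. The product $P$ comes out of the argument.
2. Constancy is a single comparison of Laurent coefficients, valid for all $p$ and $q$ at once.
3. The constant is the mass of a nonnegative kernel, found from a geometric series.

All three steps take place on the unit circle with all $|t_j|<1$. Other contours enter only afterwards, through the identity theorem.

Several ideas are borrowed. The antisymmetry in Step 1(a) is the one used in [RS]. Step 1(b) is the first case of Heine's construction of orthogonal polynomials, whose elliptic version appears in [R2, §3]. The use of $q$-shifts alone follows [IN]. Step 3 is an elementary form of the delta-function limit familiar from the star-triangle relation [BS].

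## 2. Proof of Theorem 1

The following relations are immediate from the products:

$$
\theta_p(px)=\theta_p(1/x)=-x^{-1}\theta_p(x), \tag{1}
$$

$$
\Gamma(qx)=\theta_p(x)\Gamma(x),\qquad \Gamma(px)=\theta_q(x)\Gamma(x),\qquad \Gamma(x)\Gamma(pq/x)=1. \tag{2}
$$

Also, $\theta_p$ vanishes exactly on $p^{\mathbb Z}$. The function $\Gamma$ is holomorphic for $0<|x|<1$ and nonzero for $|pq|<|x|<1$. By (1) and (2), $1/\Gamma(x^{\pm})=\Gamma(pqx)/\Gamma(x)=\theta_p(x)\theta_q(1/x)$. Hence

$$
\Delta(z;t)=\theta_p(z^2)\,\theta_q(z^{-2})\prod_j\Gamma(t_jz^{\pm}). \tag{3}
$$

Write $\langle f\rangle$ for the mean of $f$ over $\mathbb T$. If $f$ is holomorphic on an annulus containing $\mathbb T$, this is the constant term of its Laurent series. Put

$$
D=\{t:\ t_1\cdots t_6=pq,\ \text{all }|t_j|<1\},\qquad 
R(t)=\frac{\langle\Delta(\cdot\,;t)\rangle}{P(t)}.
$$

On $D$ we have $|pq|<|t_it_j|<1$ for $i\neq j$, so $R$ is holomorphic there.

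### Step 1. The difference equation

Let $s_1\cdots s_6=p$ with all $|s_j|=|p|^{1/6}$. Let $s^{(i)}\in D$ be the point obtained from $s$ by replacing $s_i$ with $qs_i$. We claim that

$$
R(s^{(1)})=R(s^{(2)})=\dots=R(s^{(6)}). \tag{4}
$$

Let $W$ be the space of holomorphic functions $f=\sum c_kz^k$ on $\mathbb C^*$ with

$$
f(1/z)=-f(z),\qquad f(pz)=p^{-3}z^{-6}f(z).
$$

These conditions say that $c_{-k}=-c_k$ and $c_{k+6}=p^{k+3}c_k$. They force $c_0=c_3=0$, so $f$ is determined by $c_1$ and $c_2$. Thus $\dim W\le2$.

Define a linear functional on $W$ by

$$
L(f)=\langle f\mu\rangle,\qquad 
\mu(z)=z\,\theta_q(z^{-2})\prod_j\Gamma(s_jz^{\pm})=-\mu(1/z).
$$

We exhibit two elements of its kernel.

**(a)** Put

$$
F(z)=z^{-2}\prod_j\theta_p(s_jz),\qquad \psi(z)=F(z)-F(1/z).
$$

Then $\psi\in W$, by (1) and $s_1\cdots s_6=p$. By (1) and (2),

$$
F(z)\mu(z)=z^{-1}\theta_q(qz^2)\cdot\prod_j\Gamma(qs_jz)\,\Gamma(s_j/z).
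$$

This function is holomorphic on the annulus $|p|^{1/6}<|z|<|q|^{-1}|p|^{-1/6}$. The substitution $z\mapsto1/(qz)$ preserves this annulus and preserves constant terms. It fixes the product over $j$ and, by (1), changes the sign of $z^{-1}\theta_q(qz^2)$. Hence $\langle F\mu\rangle=0$, and so $L(\psi)=2\langle F\mu\rangle=0$.

**(b)** Put

$$
K(a,z)=a^{-2}z^{-1}\,\theta_p(a^2)\,\theta_p(z^2)\,\theta_p(az^{\pm}),\qquad 
\varphi(a)=L\bigl(K(a,\cdot)\bigr).
$$

By (1), $K$ lies in $W$ as a function of either variable, and $K(a,z)=-K(z,a)$. Hence $\varphi\in W$. The number $L(\varphi)$ is the mean over $\mathbb T^2$ of the antisymmetric function $K(a,z)\mu(a)\mu(z)$, so $L(\varphi)=0$.

**(c)** Evaluate both functions at $s_i$. For $\psi$, use $F(1/s_i)=0$. For $\varphi$, use (3) and $\theta_p(s_iz^{\pm})\Gamma(s_iz^{\pm})=\Gamma(qs_iz^{\pm})$. This gives

$$
\psi(s_i)=s_i^{-2}\theta_p(s_i^2)\prod_{j\ne i}\theta_p(s_is_j)\ne0,\qquad 
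\varphi(s_i)=s_i^{-2}\theta_p(s_i^2)\,\bigl\langle\Delta(\cdot\,;s^{(i)})\bigr\rangle .
$$

By (2), $\prod_{j\ne i}\theta_p(s_is_j)=P(s^{(i)})/P(s)$, where $P(s)$ is finite and nonzero. Therefore

$$
\varphi(s_i)/\psi(s_i)=P(s)\,R(s^{(i)}). \tag{5}
$$

If $L=0$, then $\varphi=0$. If $L\neq0$, then $\dim\ker L\le1$. In both cases $\varphi$ is a constant multiple of $\psi$, so (5) proves (4).

### Step 2. $R$ is constant

In the coordinates $t_1,\dots,t_5$, the set $D$ is the connected Reinhardt domain given by $|t_j|<1$ and $|t_1\cdots t_5|>|pq|$. A holomorphic function on a connected Reinhardt domain is the sum of a locally uniformly convergent Laurent series [Ra, Ch. II, §1]. So we may write

$$
R(t)=\sum_{\alpha\in\mathbb Z^5}b_\alpha\, t_1^{\alpha_1}\cdots t_5^{\alpha_5}.
$$

For each $i\le5$, the equality $R(s^{(i)})=R(s^{(6)})$ holds on the whole torus $|s_1|=\dots=|s_5|=|p|^{1/6}$. Comparing Fourier coefficients gives $q^{\alpha_i}b_\alpha=b_\alpha$. Since $|q|<1$, we get $b_\alpha=0$ for all $\alpha\ne0$.

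### Step 3. The constant

For $0<r<1$ and $z\in\mathbb T$ put

$$
k_r(z)=(1-r^2)\frac{|1-z^2|^2}{|1-rz|^4}=(1-r^2)\Bigl|\sum_{m\ge1}r^{m-1}(z^m-z^{-m})\Bigr|^2 .
$$

Then $k_r\ge0$, and $\langle k_r\rangle=2$ by Parseval's identity. As $r\to1$, the kernel $k_r$ tends to $0$ uniformly outside any neighbourhood of $z=1$. Hence, if $g(r,z)$ is bounded and measurable and tends to $g_0$ as $(r,z)\to(1,1)$, then

$$
\langle k_r\,g(r,\cdot)\rangle\longrightarrow 2g_0\qquad(r\to1). \tag{6}
$$

The function $\gamma(x)=(1-x)\Gamma(x)$ is continuous and nonzero for $|pq|<|x|\le1$. Its product formula gives

$$
\gamma(1)=\frac1{(p;p)_\infty(q;q)_\infty}.
$$

Fix a fourth root of $pq$. For $r<1$ close to $1$, take $t=(r,r,\tau,\tau,\tau,\tau)\in D$ with $\tau=(pq)^{1/4}r^{-1/2}$. On $\mathbb T$ we have $\Delta(z;t)/P(t)=k_r(z)\,g(r,z)$, where

$$
g(r,z)=\frac{\gamma(rz^{\pm})^2}{\gamma(r^2)\,\gamma(z^{\pm2})}\cdot
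\frac{\Gamma(\tau z^{\pm})^4}{\Gamma(r\tau)^8}\cdot\frac1{\Gamma(\tau^2)^6}.
$$

The function $g$ is continuous up to $r=1$. There $\tau^4=pq$, so $\Gamma(\tau^2)^2=1$ by (2), and $g(1,1)=\gamma(1)$. By (6), the constant $R$ equals $2\gamma(1)$. This proves the theorem for $t\in D$ and $C=\mathbb T$.

### Other contours

Let $\Omega$ be the set of $t$ with $t_1\cdots t_6=pq$ and $t_it_jp^aq^b\ne1$ for all $i\le j$ and $a,b\ge0$. It is the complement of a locally finite union of hypersurfaces in $(\mathbb C^*)^5$, so it is connected.

An admissible cycle can exist only if $t\in\Omega$. Conversely, for $t\in\Omega$ one is obtained from a circle about $0$ by adding and subtracting finitely many small circles. By (3) and Cauchy's theorem, the integral does not depend on the admissible cycle chosen. A cycle admissible for $t$ is also admissible for all nearby parameters. So both sides of Theorem 1 are holomorphic on $\Omega$. They agree on the nonempty open subset $D$, hence on all of $\Omega$. ∎

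In the five-parameter form of [S3], the degenerate cases $p=0$ and $q=0$ follow by taking a limit with $t_1,\dots,t_5$ and $C$ fixed.

## 3. The same proof in higher rank

This section is not needed for Theorem 1. It shows that the method also gives the type I integral for $C_n$, which was conjectured in [DS2] and proved in [R1], [S2] and [RS]. For $t\in(\mathbb C^*)^{2n+4}$, keep the notation $P(t)=\prod_{i<j}\Gamma(t_it_j)$ and put

$$
\Delta_n(z;t)=\prod_{1\le i<j\le n}\frac1{\Gamma(z_i^{\pm}z_j^{\pm})}\prod_{i=1}^n\frac{\prod_{j=1}^{2n+4}\Gamma(t_jz_i^{\pm})}{\Gamma(z_i^{\pm2})}.
$$

**Theorem 2.** *If $t_1\cdots t_{2n+4}=pq$ and $C$ is admissible for $t$, then*

$$
\int_{C^n}\Delta_n(z;t)\prod_{j=1}^n\frac{dz_j}{2\pi i z_j}=\frac{2^n\,n!\,P(t)}{(p;p)_\infty^n(q;q)_\infty^n}.
$$

*Proof.* For balanced $t$ with all $|t_j|<1$, let $R_n(t)=\langle\Delta_n(\cdot\,;t)\rangle/P(t)$, with the mean taken over $\mathbb T^n$.

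*The difference equation.* Let $W_m^p$ be the space of holomorphic $f$ on $\mathbb C^*$ with

$$
f(1/z)=-f(z),\qquad f(pz)=(pz^2)^{-m-1}f(z).
$$

As before, $f$ is determined by its Laurent coefficients $c_1,\dots,c_m$, so $\dim W_m^p\le m$. By (1), the function

$$
V_p(z_1,\dots,z_m)=\prod_i z_i^{-1}\theta_p(z_i^2)\prod_{i<j}z_i^{-1}\theta_p(z_iz_j^{\pm})
$$

is alternating and lies in $W_m^p$ in each variable. It is therefore a nonzero element of $\bigwedge^mW_m^p$. Hence $\dim W_m^p=m$, and $V_p$ is a constant multiple of $\det(f_i(z_j))$ for any basis $(f_i)$ of $W_m^p$.

Let $s_1\cdots s_{2n+4}=p$ with all $|s_j|$ equal, and put $w(x)=\prod_j\Gamma(s_jx^{\pm})$. The formula $1/\Gamma(x^{\pm})=-x^{-1}\theta_p(x)\theta_q(x)$ gives

$$
\Delta_n(z;s)=(-1)^nV_p(z)V_q(z)\prod_jw(z_j).
$$

Put $F(x)=x^{-n-1}\prod_j\theta_p(s_jx)$ and $\psi(x)=F(x)-F(1/x)$. Then $\psi\in W_{n+1}^p$ and $\psi(s_i)=F(s_i)\neq0$. For $f\in W_n^q$, the function

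$$
F(x)f(x)w(x)=x^{-n-1}f(x)\prod_j\Gamma(qs_jx)\Gamma(s_j/x)
$$

changes sign under $x\mapsto1/(qx)$. As in Step 1(a), it follows that

$$
\langle\psi fw\rangle=0\qquad(f\in W_n^q). \tag{7}
$$

Now define, with the mean taken over $z\in\mathbb T^n$,

$$
\varphi(a)=(-1)^n\Bigl\langle V_p(a,z_1,\dots,z_n)\,V_q(z)\prod_jw(z_j)\Bigr\rangle .
$$

Write $V_p(a,z_1,\dots,z_n)$ as a determinant, using a basis that contains $\psi$, and expand along the row of $\psi$. The term containing $\psi(z_j)$ has mean zero in $z_j$ by (7), since its cofactor does not involve $z_j$. Only the term containing $\psi(a)$ remains, so $\varphi$ is a constant multiple of $\psi$.

As in Step 1(c), $\varphi(s_i)/\psi(s_i)=P(s)R_n(s^{(i)})$. So $R_n(s^{(i)})$ does not depend on $i$. Step 2, now in $2n+3$ variables, shows that $R_n$ is constant.

*The constant.* Let $n\ge2$. Take $t=(r,r,t')$, where $t'$ has $2n+2$ entries equal to $\tau=(pq)^{1/(2n+2)}r^{-1/(n+1)}$. Write the variables as $(y_1,\dots,y_{n-1},z)\in\mathbb T^n$. Then

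$$
\frac{\Delta_n(y,z;t)}{P(t)}=k_r(z)\cdot
\frac{\gamma(rz^{\pm})^2\,\Gamma(\tau z^{\pm})^{2n+2}}{\gamma(r^2)\,\gamma(z^{\pm2})\,\Gamma(r\tau)^{4n+4}}\cdot
\frac{\Delta_{n-1}(y;t')}{P(t')}\prod_{i=1}^{n-1}B_i,
$$

where

$$
B_i=\frac{\Gamma(ry_i^{\pm})^2}{\Gamma(z^{\pm}y_i^{\pm})}
=\frac{|1-zy_i|^2\,|1-y_i/z|^2}{|1-ry_i|^4}\cdot\frac{\gamma(ry_i^{\pm})^2}{\gamma(z^{\pm}y_i^{\pm})}.
$$

By symmetry, $R_n$ is $n$ times the contribution of the region where $|1-z|\le|1-y_i|$ for all $i$. In this region the $B_i$ are uniformly bounded, because

$$
\max\bigl(|1-zy_i|,\,|1-y_i/z|\bigr)\le2|1-y_i|\le4|1-ry_i|.
$$

Fix $y$ with all $y_i\ne1$ and let $(r,z)\to(1,1)$. Then $(y,z)$ eventually lies in the region, and each $B_i$ tends to $1$. Integrating first over $y$ therefore gives $R_n=n\langle k_r\,h(r,\cdot)\rangle$, where $h$ is bounded and, by dominated convergence, tends to $\gamma(1)R_{n-1}$.

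By (6), $R_n=2n\,\gamma(1)R_{n-1}$. Since $R_1=2\gamma(1)$, we obtain $R_n=2^nn!\,\gamma(1)^n$.

The factors $1/\Gamma(z_i^{\pm}z_j^{\pm})$ are holomorphic on $(\mathbb C^*)^n$, so the passage to other contours is the same as in Section 2. ∎
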